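\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calM}{\mathcal M}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{nque}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of square function estimates with flat boxes]{The failure of square function estimates with flat boxes for hypersurfaces with curvatures of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a hypersurface in $\R^{n+1}$ has principal curvatures of both signs, the usual caps have to be replaced by flat boxes of many shapes. We show that this does not rescue the reverse square function estimate. If there are four curvatures of each sign, the estimate fails by a power of the scale for every $2<p\le \frac{2(n+1)}{n}$, even when the flat boxes may be chosen after the function. The cause is a wave which stays near a curved quartic hypersurface, where no Knapp example can stay. The same wave disproves the multilinear form of the estimate under Bejenaru's transversality and curvature conditions.
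\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a smooth real function on a bounded open neighborhood $U$ of the origin in $\R^n$. The extension operator of its graph is
\[
\calE f(x,t)=\int e^{i(x\cdot\xi+t\varphi(\xi))}f(\xi)\,d\xi .
\]
Put $\Omega_R=\R^n\times[-R,R]$. Given a family $\Theta$ of sets $\theta\subset U$ with cutoffs $m_\theta$, the reverse square function estimate reads
\begin{equation}\label{RSF}
\|\calE f\|_{L^p(\Omega_R)}\le C_\epsilon R^\epsilon\|\calS_\Theta f\|_{L^p(\Omega_R)},
\qquad
\calS_\Theta f=\Big(\sum_{\theta\in\Theta}|\calE(m_\theta f)|^2\Big)^{\frac12}.
\end{equation}
When $\varphi$ is nearly affine on each $\theta$, the right-hand side is governed by the overlap of convex wave packets. Thus \eqref{RSF} turns oscillatory problems into problems of Kakeya type. It is the classical route to the restriction and Bochner--Riesz conjectures, see \cite{Fe,Co,Ca}, and the range of interest is $2\le p\le\frac{2(n+1)}n$.

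We ask how \eqref{RSF} depends on the signs of the curvatures. The starting point is the program of Bejenaru \cite{Be} on the effect of curvature on the multilinear restriction estimate of Bennett, Carbery and Tao \cite{BCT}. The condition proposed in \cite{Be} involves the nondegeneracy of certain shape operators, not their signs, and the conjectured exponent is read off from a single box. Temur \cite{Te} has recently proved that conjecture, endpoint included, whenever the relevant positive and negative indices are unequal. One may therefore hope that boxes describe the concentration of waves in every signature. Let $m$ be the smaller of the numbers of positive and of negative eigenvalues of $\nabla^2\varphi(0)$. We review the situation according to the value of $m$.

If the Hessian is definite, the sets $\theta$ are balls of radius $R^{-\frac12}$, and \eqref{RSF} is the reverse square function conjecture. For $n=1$ it goes back to Fefferman and C\'ordoba \cite{Fe,Co}. Its version for the cone in $\R^3$ is due to Guth, Wang and Zhang \cite{GWZ}. Its best known consequences now follow, in all dimensions, from the local smoothing theorem of OpenAI \cite{OAI}; see \cite{Wa} for an exposition.

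If $m\ge1$, the hypersurface nearly contains long segments, and \eqref{RSF} with balls fails for all $p>2$. The remedy is to use boxes adapted to the null directions. For $n=2$ this has worked well, in the bilinear theory of Lee and Vargas \cite{Le,Va}, the $\ell^2$ decoupling theorem of Guth, Maldague and Oh \cite{GMO}, and the work of Demeter and Wu \cite{DW}; see \cite{Hy} for the latest work on restriction to the saddle in $\R^3$. Demeter and Wu suggest that linear subspaces may be the only obstruction to orthogonality results of this kind. In higher dimensions, the sharp loss in the decoupling theorem of Bourgain and Demeter \cite{BD} is, for $p$ near $2$, again produced by one flat box.

We now formulate a very weak version of \eqref{RSF} which discounts all such examples. The constants $C_0,C_1,\dots$ below are arbitrary and fixed.

\begin{defin}\label{flatdef}
A flat set at scale $R$ is a set $\theta=\xi_\theta+K_\theta$, where $K_\theta$ is a convex body symmetric about the origin, $\xi_\theta+2K_\theta\subset U$, and $\varphi$ is within $C_0R^{-1}$ of an affine function on $\xi_\theta+2K_\theta$. A flat system is a finite family $\Theta$ of flat sets with $\sum_\theta 1_\theta\le C_0$, together with smooth functions $m_\theta$, supported in $\theta$, such that
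\[
|\partial_{k_1}\cdots\partial_{k_l}m_\theta|\le C_l,\qquad l\ge0,\quad k_1,\dots,k_l\in K_\theta .
\]
\end{defin}

The members of a flat system may have unrelated shapes and orientations. They need not cover the support of $f$.

\begin{nque}
Is there $p>2$ such that for every $R$ and every $f$, the estimate \eqref{RSF} holds for at least one flat system $\Theta$ at scale $R$?
\end{nque}

Our main result gives a negative answer throughout the range of interest, and slightly beyond it, as soon as $m\ge4$.

\begin{theo}\label{mainT}
Assume that $m\ge4$. For every large $R$ there is a nonzero $f\in C_c^\infty(U)$ such that, for all $2<p<\frac{2n}{n-1}$ and all flat systems $\Theta$ at scale $R$,
\begin{equation}\label{mainE}
\|\calS_\Theta f\|_{L^p(\Omega_R)}\les R^{-\frac{\kappa(p)}{300}}\|\calE f\|_{L^p(\Omega_R)},
\end{equation}
where $\kappa(p)=\min\big\{\frac12-\frac1p,\ \frac14-\frac n2\big(\frac12-\frac1p\big)\big\}>0$.
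\end{theo}

Nothing is assumed about the other $n-8$ curvatures. The first example is the hyperbolic paraboloid of signature $(4,4)$ in $\R^9$. We have not optimized the exponent.

To control all flat systems at once we use the Kakeya maximal theorem, which is a consequence of \cite{OAI}. The next result isolates the phenomenon itself and does not depend on \cite{OAI}. By a Gaussian we mean a function $e^{-A\xi\cdot\xi+b\cdot\xi}$ on $\R^n$, with $A$ complex symmetric, $\operatorname{Re}A>0$ and $b\in\mathbb C^n$. This includes chirped and twisted versions of the Knapp example.

\begin{theo}\label{secT}
Let $\varphi$ be a quadratic form with $m\ge4$. For every large $R$ there are a set $\calX\subset\Omega_R$ and a nonzero $f\in C_c^\infty(U)$ such that, for all $N$,
\[
\int_{\Omega_R\setminus\calX}|\calE f|^2\les_N R^{-N}\int_{\Omega_R}|\calE f|^2,
\]
whereas
\[
\int_{\calX}|\calE g|^2\les R^{-\frac1{20}}\int_{\Omega_R}|\calE g|^2
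\]
whenever $g\in L^2$ is supported in a flat set at scale $R$ or is a Gaussian.
\end{theo}

Transversality does not remove the obstruction. The conditions of \cite{Be}, in the form given in \cite{Te}, ask that the $k$ normals be uniformly independent and that each second fundamental form be uniformly nondegenerate on their common orthogonal complement.

\begin{coro}\label{multC}
Let $\varphi$ be a nondegenerate quadratic form with $m\ge4$, and let $2\le k\le n-7$. There are balls $U_1,\dots,U_k$, over which the graph of $\varphi$ satisfies these conditions, with the following property. For every large $R$ there are nonzero $f_i\in C_c^\infty(U_i)$ such that
\[
\Big\|\prod_{i=1}^k(\calS_{\Theta_i}f_i)^{\frac1k}\Big\|_{L^p(\Omega_R)}
\les R^{-\frac{\kappa(p)}{300}}\Big\|\prod_{i=1}^k|\calE f_i|^{\frac1k}\Big\|_{L^p(\Omega_R)}
\]
for all $2<p<\frac{2n}{n-1}$ and all flat systems $\Theta_i$ in $U_i$ at scale $R$.
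\end{coro}

These results do not decide the restriction conjecture for the hypersurfaces in question. Our function $f$ is itself concentrated near a hypersurface and does not violate that conjecture. They also do not decide $\ell^2$ decoupling into flat sets, or the Question when $1\le m\le3$. What they show is that for $m\ge4$ restriction estimates cannot be reduced to Kakeya estimates through \eqref{RSF}, however the boxes are chosen.

We now describe the argument. In the model case $n=8$, write $x=(X,Y)\in\R^4\times\R^4$ and rescale so that $|t|\le1$ and the wavelength is $\lambda^{-1}$. Our wave lives in the $\lambda^{-1}$-neighborhood of the zero set of
\begin{equation}\label{defP}
P=t^3X_0+t^2X_1+tX_2+X_3+(Y_0-tY_1)(Y_2-tY_3)-(Y_1-tY_2)^2 .
\end{equation}
Its phase is a $3\times3$ Hankel determinant. This cubic is affine along rank one Hankel matrices, and at each time $t$ the propagator integrates along one such direction. The integration produces a delta function of $P$. A convex wave packet cannot follow the same set. As $t$ varies, the spatial normals to the set span a four dimensional space, and the packet has to be thin in all these directions. By the uncertainty principle it is then wide in $Y$, so it feels the quadratic part of $P$. The two requirements balance at thickness $\lambda^{-\frac23}$, much larger than $\lambda^{-1}$.

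This gives Theorem \ref{secT}. For Theorem \ref{mainT} we must also exclude that $\calS_\Theta f$ concentrates on some other set. We do this by proving that the maximal function over the packets gains a power on $\{|P|\les\lambda^{-1}\}$. The idea is to use the value of $P$ as a new time variable and to apply the Kakeya theorem in one more dimension.

Some ingredients have precedents. That determinants are affine along rank one directions is basic in the calculus of variations, and a cubic which is affine on a cone of directions underlies the example of \v Sver\'ak \cite{Sv}. The projective passage between Kakeya and Nikodym estimates is from Tao \cite{Ta}. A lifting to linear Kakeya problems in higher dimensions was used, for a different purpose, by Nadjimzadah \cite{Na}. Lemma \ref{BesL} is the localized Bessel argument familiar from proofs of Rubio de Francia's inequality, see \cite{La}.

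\subsection{Notation}
Implicit constants may depend on $\varphi$, $U$, $p$, the $C_l$, and the auxiliary parameters $\epsilon,N,A$. They never depend on $R$, $\lambda$ or the flat system. The integer $N$ may be taken as large as we please, and a constant $C$ in an exponent is independent of $N$ and $\epsilon\le1$. We put $I=[-1,1]$. For a convex body $\Gamma$ symmetric about the origin, $\Gamma^\circ$ is its polar. For $w\ge0$ we write
\[
\mathsf A_\Gamma w(z)=\frac1{|\Gamma|}\int_{z+\Gamma}w,\qquad w^\delta(z)=\sup_{|z'-z|<\delta}w(z').
\]

\section{Geometry of the quartic}\label{geo}

We split the physical and frequency variables as $x=(X,Y,Z)$ and $\xi=(\alpha,\beta,\zeta)$ in $\R^4\times\R^4\times\R^{n-8}$. Coordinates in $\R^4$ are numbered from $0$ to $3$. Subtracting an affine function from $\varphi$ and making a linear change of variables do not affect our statements. So we assume that
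\[
\varphi(\xi)=Q(\xi)+O(|\xi|^3),\qquad Q(\xi)=\alpha\cdot\beta+Q'(\zeta),
\]
with $Q'$ diagonal. Let $B$ be the symmetric bilinear form with $B(\xi,\xi)=Q(\xi)$. We regard \eqref{defP} as a polynomial of degree $4$ on $\R^{n+1}$ and write it as
\[
P(x,t)=e(t)\cdot X+q_t(Y),\qquad e(t)=(t^3,t^2,t,1).
\]
For $h=(h_0,\dots,h_4)$ let $H(h)=\det(h_{i+j})_{0\le i,j\le2}$.

\begin{lema}\label{HanL}
Given $Y,t,s$, define $h$ by $h_4=s$ and $h_j=Y_j+th_{j+1}$ for $0\le j\le3$. Then
\[
X\cdot(h_1,h_2,h_3,h_4)+H(h)=sP(x,t)+\Phi(X,Y,t),
\]
where $\Phi$ is real and independent of $s$.
\end{lema}

\begin{proof}
Each $h_j$ is affine in $s$ with slope $t^{4-j}$, so the first term has slope $e(t)\cdot X$. In the Hankel matrix subtract $t$ times the second row from the first, and then $t$ times the third row from the second. Do the same with the columns. With $b_j=Y_j-tY_{j+1}$ we obtain
\[
H(h)=\det\begin{pmatrix}b_0&b_1&Y_2\\ b_1&b_2&Y_3\\ Y_2&Y_3&s\end{pmatrix}.
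\]
This is affine in $s$ with slope $b_0b_2-b_1^2=q_t(Y)$.
\end{proof}

The next lemma says that no convex packet fits in a thin neighborhood of $\{P=0\}$.

\begin{lema}\label{PlankL}
Let $K\subset\R^n$ be a symmetric convex body on which $|Q|\les\lambda^{-1}$. Let $T=\lambda^{-1}K^\circ$, $v\in\R^n$, and
$\Gamma=\{(y+\tau v,\tau):y\in T,\ |\tau|\le2\}$.
Then
\[
\sup_{z+\Gamma}|P|\ges\lambda^{-\frac23}\qquad\text{for all }z\in\R^n\times I .
\]
\end{lema}

\begin{proof}
Let $M$ be the supremum. Write $z=(x,s)$ and $x(t)=x+(t-s)v$. For $t\in I$ and $y\in T$ the point $(x(t)+y,t)$ lies in $z+\Gamma$, and
\[
P(x(t)+y,t)=P(x(t),t)+a(t)\cdot y+q_t(\pi y).
\]
Here $\pi$ is the projection onto the $Y$ variables, and $a(t)=\nabla_xP(x(t),t)$ has the form $(e(t),\ast,0)$. Taking odd and even parts in $y$ gives
\begin{equation}\label{oddeven}
|a(t)\cdot y|\le M,\qquad |q_t(\pi y)|\le2M,\qquad y\in T,\ t\in I.
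\end{equation}
By the bipolar theorem, $a(t)\in\lambda MK$.

Let $\beta\in\R^4$, $b=(0,\beta,0)$ and $\ell(\beta)=\sup_{y\in T}\beta\cdot\pi y$. Then $b\in\lambda\ell(\beta)K$. By polarization $|B|\les\lambda^{-1}$ on $K\times K$, and hence
\[
|e(t)\cdot\beta|=2|B(a(t),b)|\les\lambda M\ell(\beta).
\]
The supremum of the left side over $t\in I$ is comparable to $|\beta|$. Since $\ell$ is the support function of $\pi T$, this set contains a ball about the origin of radius $\varrho\ges(\lambda M)^{-1}$. Now $q_0(0,\varrho,0,0)=-\varrho^2$, so \eqref{oddeven} gives $(\lambda M)^{-2}\les M$.
\end{proof}

\section{Restating the problem}\label{rest}

\subsection{Rescaling}
In general we take $\rho=R^{-\frac13}$ and fix a ball $\mathbf B$, centered at the origin, containing $[-4,4]^n$. If $\varphi=Q$ we take instead a small constant $\rho$ with $\rho[-4,4]^n\subset U$, and we choose $\mathbf B\supset\rho^{-1}U$. In both cases let $\lambda=\rho^2R$. Then $\lambda\ges R^{\frac13}$, $\rho\ges\lambda^{-1}$, and
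\[
R\varphi(\rho\xi)=\lambda Q(\xi)+r(\xi),\qquad\xi\in2\mathbf B.
\]
By Taylor's formula $r$ extends to a real function on $\R^n$ which is bounded, with all its derivatives, uniformly in $R$. If $\varphi=Q$ we take $r=0$. Define
\[
\calU f(x,t)=\int e^{i\lambda(x\cdot\xi+tQ(\xi))+itr(\xi)}f(\xi)\,d\xi,\qquad (x,t)\in\R^n\times I.
\]
For $f$ supported in $\mathbf B$ we have $\calE[f(\cdot/\rho)](\rho Rx,Rt)=\rho^n\,\calU f(x,t)$. So it is enough to study $\calU$. The mass $\|\calU f(t)\|_2^2=(2\pi/\lambda)^n\|f\|_2^2$ does not depend on $t$. Put
\[
\calX_\epsilon=\{(x,t)\in\R^n\times I:\ |x|\le\lambda^\epsilon,\ |P(x,t)|\le\lambda^{-1+\epsilon}\},
\]
and let $\calX_\epsilon(t)$ be its slice at time $t$.

\begin{prop}\label{WaveP}
For every large $\lambda$ there is a smooth $f$, supported in $[-3,3]^n$, such that $u=\calU f$ satisfies, for all $t\in I$ and $\epsilon>0$,
\[
\|u(t)\|_2=1,\qquad\|u(t)\|_\infty\les\lambda^{\frac12},\qquad\|u(t)\|_{L^2(\R^n\setminus\calX_\epsilon(t))}\les\lambda^{-N}.
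\]
\end{prop}

Since $\partial_{X_3}P=1$, we have $|\calX_\epsilon(t)|\les\lambda^{-1+n\epsilon}$. By H\"older's inequality it follows that
\begin{equation}\label{unorm}
\lambda^{\frac12-\frac1p-n\epsilon}\les\|u(t)\|_p\les\lambda^{\frac12-\frac1p},\qquad p\ge2,\ t\in I.
\end{equation}

\subsection{Normalizing the flat sets}\label{normS}
Let $\Theta$ be a flat system. Only the sets $\theta$ which meet $\rho\mathbf B$ matter. We index them by $j$ and choose $\xi_j\in\rho^{-1}\theta\cap\mathbf B$. With $K=\rho^{-1}K_\theta\cap\mathbf B$ we have $\rho^{-1}\theta\cap\mathbf B\subset\xi_j+2K$. For $k\in K$ the points $\rho\xi_j$ and $\rho(\xi_j\pm k)$ lie in $\xi_\theta+2K_\theta$, so the second difference of $R\varphi$ at these points is $O(1)$. It also equals $2\lambda Q(k)+O(1)$.

By John's theorem there is a centered ellipsoid $K_j$ with $2K\subset K_j\subset2\sqrt n\,K$. Let $m_j$ be the product of $m_\theta(\rho\,\cdot)$ with a fixed smooth cutoff which is supported in $\mathbf B$ and equals one on $[-3,3]^n$. We have shown that
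\begin{equation}\label{norm1}
K_j\subset B(0,C),\qquad |Q|\les\lambda^{-1}\ \text{on }K_j,\qquad\operatorname{supp}m_j\subset\xi_j+K_j.
\end{equation}
Moreover $\sum_j|m_j|^2\les1$, and the derivatives of $m_j$ of each order along vectors of $K_j$ are $O(1)$.

Put $u_j=\calU(m_jf)$, with $f$ from Proposition \ref{WaveP}. Then $\sum_j\|u_j(t)\|_2^2\les1$. Call $j$ thin if $K_j$ does not contain $B(0,\lambda^{-n})$. In that case $|K_j|\les\lambda^{-n}$, and Cauchy--Schwarz gives
\begin{equation}\label{thin}
\|u_j(t)\|_\infty^2\les\lambda^n|K_j|\,\|u_j(t)\|_2^2\les\|u_j(t)\|_2^2 .
\end{equation}
Hence the square function of the thin pieces is $O(1)$ in $L^p(\R^n\times I)$ for all $p\ge2$.

Let $J$ be the set of the remaining indices. The corresponding $\theta$ lie in $U$, have bounded overlap, and contain balls of radius $\ges\lambda^{-n-1}$. Therefore $\#J\les\lambda^C$.

\begin{prop}\label{keyP}
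Let $S=(\sum_{j\in J}|u_j|^2)^{\frac12}$, $p_0=\frac{2(n+2)}{n+1}$ and $p_1=\frac{2n}{n-1}$. For every $\epsilon>0$,
\begin{align}
\|S\|_{L^{p_1}(\R^n\times I)}&\les\lambda^{\frac12-\frac1{p_1}+C\epsilon},\label{Sp1}\\
\|S\|_{L^{p_0}(\R^n\times I)}&\les\lambda^{\frac{95}{96}(\frac12-\frac1{p_0})+C\epsilon}.\label{Sp0}
\end{align}
\end{prop}

Theorem \ref{mainT} follows from the two propositions. Indeed $\|S\|_2\les1$, and $\frac12-\frac1p$ takes the values $0$, $\frac1{2(n+2)}$, $\frac1{2n}$ at $p=2,p_0,p_1$. H\"older's inequality gives
\[
\|S\|_p\les\lambda^{\frac12-\frac1p-\frac{\kappa(p)}{96}+C\epsilon},\qquad 2\le p\le p_1.
\]
The thin pieces obey the same bound. Comparing with \eqref{unorm}, for small $\epsilon$ we gain a factor $\lambda^{-\kappa(p)/100}\les R^{-\kappa(p)/300}$.

\begin{rem}
Theorem \ref{mainT} also holds with $m_\theta=1_\theta$ when the $\theta$ are parallelepipeds. A smooth Whitney decomposition in each coordinate of $\theta$ gives $O((\log R)^n)$ flat systems and a remainder supported on a portion $R^{-C}$ of $\theta$. The remainder is treated as in \eqref{thin}.
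\end{rem}

\section{Construction of the wave}\label{wave}

In this section we prove Proposition \ref{WaveP}. Fix a nonzero $\gamma\in C_c^\infty(-1,1)$ with $\gamma\ge0$, and let $\check\gamma(y)=\int e^{iy\eta}\gamma(\eta)\,d\eta$. Expanding the determinant in its first entry, we have
\[
H(h_0,\alpha)=h_0D(\alpha)+H(0,\alpha),\qquad D(\alpha)=\alpha_1\alpha_3-\alpha_2^2 .
\]
Define
\begin{equation}\label{deff}
f=c\,\lambda^{n-\frac72}\,e^{i\lambda\left(H(0,\alpha)-\sum_{j=1}^3\beta_j\alpha_{j-1}\right)}\,
\gamma\big(\lambda(\beta_0-D(\alpha))\big)\prod_{j=0}^3\gamma(\alpha_j)\prod_{j=1}^3\gamma(\beta_j)\prod_{i=1}^{n-8}\gamma(\lambda\zeta_i).
\end{equation}
Then $\|f\|_2^2$ is a constant times $c^2\lambda^{2n-7}\lambda^{-(n-7)}=c^2\lambda^n$. So we can choose $c>0$, independent of $\lambda$, for which the mass is one.

We first consider the wave $u^0$ obtained by replacing $r$ with $0$. We claim that
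\begin{equation}\label{ptw}
|u^0(x,t)|\les\lambda^{\frac12}(1+\lambda|P(x,t)|)^{-N},\qquad |u^0(x,t)|\les\lambda^{n}(1+|x|)^{-N}.
\end{equation}
The derivatives of order $l$ of $fe^{i\lambda tQ}$ are $O(\lambda^{n+l})$. So the second bound follows by integration by parts against $e^{i\lambda x\cdot\xi}$.

For the first bound we carry out the integrals. The one in $\zeta$ equals $\lambda^{-(n-8)}G(Z,t)$, where
\begin{equation}\label{defG}
G(Z,t)=\int e^{i(Z\cdot\zeta+tQ'(\zeta)/\lambda)}\prod_i\gamma(\zeta_i)\,d\zeta=O(1).
\end{equation}
If $n=8$ we set $G=1$. The phase is linear in $\beta$, and integration in $\beta$ gives
\[
u^0=c\lambda^{\frac72}G\int e^{i\lambda(X\cdot\alpha+H(Y_0+t\alpha_0,\alpha))}\,
\check\gamma(Y_0+t\alpha_0)\prod_{j=1}^3\check\gamma\big(\lambda(Y_j+t\alpha_j-\alpha_{j-1})\big)\prod_{j=0}^3\gamma(\alpha_j)\,d\alpha .
\]
We change variables to $s=\alpha_3$ and $\sigma_j=\lambda(Y_j+t\alpha_j-\alpha_{j-1})$, $j=1,2,3$. This change is triangular, with $d\alpha=\lambda^{-3}ds\,d\sigma$. Put $Y'=Y-\lambda^{-1}(0,\sigma)$ and $x'=(X,Y',Z)$. The vector $h=(Y_0+t\alpha_0,\alpha)$ satisfies $h_4=s$ and $h_j=Y_j'+th_{j+1}$. Lemma \ref{HanL} therefore gives
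\[
|u^0(x,t)|\les\lambda^{\frac12}\int\prod_{j=1}^3|\check\gamma(\sigma_j)|\,
\Big|\int e^{i\lambda sP(x',t)}\,\check\gamma(h_0)\prod_{j=1}^4\gamma(h_j)\,ds\Big|\,d\sigma .
\]
On the support of the inner integrand we have $|s|\le1$, $|h_0-Y_0'|\le1$, and $|Y_j'|\le2$ for $j\ge1$. Each $h_j$ is affine in $s$ with slope at most one in modulus. Integrating by parts in $s$, we bound the inner integral by a constant times
\[
(1+\lambda|P(x',t)|)^{-N}(1+|Y'|)^{-N}.
\]
Since $q_t$ is quadratic,
\[
1+\lambda|P(x,t)|\les(1+\lambda|P(x',t)|)(1+|Y'|)(1+|\sigma|)^2 .
\]
The rapid decay of $\check\gamma$ now gives the first bound in \eqref{ptw}.

The bounds \eqref{ptw} imply the proposition for $u^0$. The wave $u(t)$ is the convolution of $u^0(t)$ with a kernel which is $O(\lambda^n(1+\lambda|x|)^{-N})$, because the derivatives of $e^{itr}$ are uniformly bounded. This preserves the $L^\infty$ bound. Also $|\nabla_xP|\les1+|x|$, so for large $\lambda$ the $\lambda^{-1+\epsilon/3}$-neighborhood of $\calX_{\epsilon/3}(t)$ lies in $\calX_\epsilon(t)$. By Young's inequality,
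\[
\|u(t)\|_{L^2(\R^n\setminus\calX_\epsilon(t))}\les\|u^0(t)\|_{L^2(\R^n\setminus\calX_{\epsilon/3}(t))}+\lambda^{-N}\les\lambda^{-N}.
\]
This proves Proposition \ref{WaveP}.

\section{Localization of the Kakeya estimate to a sublevel set}\label{kak}

The following is the only place where we use \cite{OAI}. That paper proves the local smoothing conjecture for the wave equation in every dimension. Local smoothing implies, in turn, the Bochner--Riesz, restriction and Kakeya maximal conjectures; see \cite{Ta} and \cite[Section 1]{Wa}.

\begin{theo}[Kakeya maximal theorem]\label{KakT}
Let $d\ge2$. For $e\in\mathbb S^{d-1}$ let $g^*_\delta(e)$ be the supremum of the averages of $|g|$ over tubes of length one and radius $\delta$ parallel to $e$. Then $\|g^*_\delta\|_{L^d(\mathbb S^{d-1})}\le C_{d,\epsilon}\delta^{-\epsilon}\|g\|_{L^d(\R^d)}$ for all $\epsilon>0$ and $0<\delta<1$.
\end{theo}

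We begin with two standard consequences.

\begin{lema}\label{TraceL}
Let $W\ge0$ be supported in $\R^{d-1}\times[\frac14,1]$, and let $0<\delta<\frac18$ and $V\ge1$. Then
\[
\Big\|\sup_{|v|\le V}\int W(z+sv,s)\,ds\Big\|_{L^d_z(\R^{d-1})}\les(V/\delta)^\epsilon\|W^\delta\|_{L^d(\R^d)}.
\]
\end{lema}

\begin{proof}
Rescaling $z$ and replacing $\delta$ by $\delta/V$, we may assume that $V=1$. For $z$ in a unit ball, only the part of $W$ over the double of that ball is used. By translation and summation we may therefore assume that $|z|\le1$ and that $W$ is supported in $B(0,2)\times[\frac14,1]$.

Let $g(y,\sigma)=W(y/\sigma,1/\sigma)$. This change of variables is bi-Lipschitz near the support, so $\|g^{c\delta}\|_d\les\|W^\delta\|_d$ for a small constant $c$. With $\sigma=1/s$ we have $W(z+sv,s)=g(v+\sigma z,\sigma)$. Hence the integral is bounded by a constant times the Kakeya maximal function of $g^{c\delta}$, at radius $c\delta$, in the direction of $(z,1)$. Apply Theorem \ref{KakT}.
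\end{proof}

Fix $A\ge1$ and let $\lambda$ be large. Let $\calK$ be any family of symmetric convex bodies $\Gamma\subset\R^d$ with
\begin{equation}\label{poly}
B(0,\lambda^{-A})\subset\Gamma\subset B(0,\lambda^A),
\end{equation}
and put $\calM_\calK w=\sup_{\Gamma\in\calK}\mathsf A_\Gamma w$.

\begin{lema}\label{NikL}
For $q\ge d$ we have $\|\calM_\calK w\|_{L^q(\R^d)}\les\lambda^\epsilon\|w\|_{L^q(\R^d)}$.
\end{lema}

\begin{proof}
By Jensen's inequality we may take $q=d$. Let $\delta=\lambda^{-A}$ and $\tilde w=\mathsf A_{B(0,\delta)}w$, so that $\|\tilde w^\delta\|_d\les\|w\|_d$. For $\frac12\le s\le1$ we have $\mathsf A_\Gamma w\les\mathsf A_{2\Gamma}\tilde w\les\mathsf A_{4s\Gamma}\tilde w$. Hence
\[
\calM_\calK w(z)\les\sup_{|v|\le4\lambda^A}\int_{1/2}^1\tilde w(z+sv)\,ds .
\]
The vectors with $|v|<\delta$ contribute at most $\tilde w^\delta(z)$. Sort the others into $O(\log\lambda)$ classes according to the index, the sign and the dyadic size of their largest coordinate. Consider for instance the class where this coordinate is $v_d\in[\frac a2,a]$. Writing $z=(z',z_d)$, we bound the integral by
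\[
2\int_{1/4}^1\tilde w(z'+sv',z_d+as)\,ds
\]
for some $|v'|\le8\lambda^A$. For each $z_d$ apply Lemma \ref{TraceL}, at the scale $\lambda^{-3A}$, to $\tilde w(y,z_d+as)1_{[\frac14,1]}(s)$. Then integrate the $d$-th power in $z_d$.
\end{proof}

The main result of this section gives a power gain on a set where a polynomial is much smaller than on the surrounding bodies.

\begin{prop}\label{GainP}
Let $P$ be a polynomial of degree at most $4$ on $\R^d$, with coefficients $O(1)$. Let $\calX\subset B(0,\lambda^A)$, $\mu\ge\lambda^{-A}$ and $2\le L\le\lambda$. Assume that
\[
|P(z)|\le\mu,\qquad\sup_{z+\Gamma}|P|\ge L\mu,\qquad\text{for all }z\in\calX,\ \Gamma\in\calK .
\]
Then
\[
\|\calM_\calK w\|_{L^{d+1}(\calX)}\les\lambda^\epsilon L^{-\frac1{32(d+1)}}\|w\|_{L^{d+1}(\R^d)} .
\]
\end{prop}

\begin{proof}
Put $\eta=L^{-\frac1{32}}$, and fix $z\in\calX$ and $\Gamma\in\calK$. We first find $v\in\Gamma$, $l\in\{1,2,3,4\}$ and $b\in\pm2^{\mathbb Z}$, with $\mu\les|b|\les\lambda^{4A}$, such that
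\begin{equation}\label{mono}
|P(z+sv)-bs^l|\le C\eta|b|,\qquad0\le s\le1 .
\end{equation}

Choose $v_0\in\Gamma$ with $|P(z+v_0)|\ge L\mu$. Write $P(z+sv_0)=P(z)+\sum_{l=1}^4c_ls^l$, so that $\max_l|c_l|\ges L\mu$. Let $l_i$ be the least index maximizing $g_i(l)=|c_l|\eta^{il}$. The sequence $l_0,l_2,l_4,l_6,l_8$ is nonincreasing and takes at most four values. So there is an odd $i\le7$ with $l_{i-1}=l_{i+1}=:l$. Using maximality at $i-1$ when $l'>l$, and at $i+1$ when $l'<l$, we get
\[
g_i(l')\le\eta\,g_i(l),\qquad l'\ne l .
\]
Moreover $g_i(l)\ge\eta^{28}\max_{l'}|c_{l'}|\ges\mu/\eta$. Choose $\tau\in[\frac12\eta^i,\eta^i]$ such that $b=c_l\tau^l$ belongs to $\pm2^{\mathbb Z}$. Then $v=\tau v_0$ satisfies \eqref{mono}.

Let $\bar w=\sup_{\Gamma\in\calK}\mathsf A_{2\Gamma}w$. For each of the $O(\log\lambda)$ possible pairs $(l,b)$ define, on $\R^{d+1}$,
\[
W_{l,b}(y,s)=\bar w(y)\,1\big\{|y|\le2\lambda^A,\ \tfrac14\le s\le1,\ |P(y)-bs^l|\le C\eta|b|\big\}.
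\]
On $z+\Gamma$ we have $\bar w\ges\mathsf A_\Gamma w(z)$. So \eqref{mono} gives
\[
\calM_\calK w(z)\les\sum_{l,b}\sup_{|v|\le\lambda^A}\int W_{l,b}(z+sv,s)\,ds,\qquad z\in\calX .
\]

Take $\delta=\lambda^{-A'}$ with $A'$ sufficiently large in terms of $A$. Then $W_{l,b}^\delta(y,s)$ vanishes unless $\frac18\le s\le2$ and $|P(y)-bs^l|\les\eta|b|$. For each $y$ this confines $s$ to a set of measure $O(\eta)$. In addition
\[
W^\delta_{l,b}(y,s)\le\bar w^\delta(y)\les\sup_{\Gamma\in\calK}\mathsf A_{3\Gamma}w(y).
\]
By Lemma \ref{NikL} we obtain
\[
\|W_{l,b}^\delta\|_{L^{d+1}(\R^{d+1})}\les\lambda^\epsilon\eta^{\frac1{d+1}}\|w\|_{L^{d+1}(\R^d)} .
\]
Lemma \ref{TraceL}, in dimension $d+1$, completes the proof after renaming $\epsilon$.
\end{proof}

\section{Wave packets and the square function}\label{sq}

We return to the setting of Section \ref{normS}. Let $T_j=\lambda^{-1}K_j^\circ$ and $v_j=-\nabla Q(\xi_j)$. For $a\ge1$ put
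\[
\Gamma_j(a)=\{(y+\tau v_j,\tau):\ y\in aT_j,\ |\tau|\le2\},\qquad
\omega_j=\sum_{l\ge0}2^{-lN}\frac{1_{2^lT_j}}{|2^lT_j|}.
\]
Choose a smooth bump $\chi_j$ adapted to $\xi_j+2K_j$ and equal to one on $\xi_j+K_j$. For $|\tau|\le2$, the propagator over the time $\tau$ acts on $u_j$ by the symbol $\chi_je^{i\tau(\lambda Q+r)}$. We have
\[
Q(\xi_j+k)=Q(\xi_j)-v_j\cdot k+Q(k).
\]
By \eqref{norm1}, the derivatives of $\lambda Q(k)+r(\xi_j+k)$ along vectors of $K_j$ are bounded on $2K_j$. Mapping $K_j$ to the unit ball and integrating by parts, we find that the kernel is $O(\omega_j(x-\tau v_j))$. In the same way, the convolution operator $\Pi_j$ with symbol $m_j$, which sends $u(t)$ to $u_j(t)$, has kernel $O(\omega_j)$. By Cauchy--Schwarz,
\begin{equation}\label{locc}
|u_j(x,t)|^2\les\int|u_j(x',s)|^2\,\omega_j(x-x'-(t-s)v_j)\,dx',\qquad s,t\in I .
\end{equation}
Multiply by a function $w\ge0$ supported in $\R^n\times I$, integrate, and average in $s$. This gives
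\begin{equation}\label{transp}
\int w|u_j|^2\les\sum_{l\ge0}2^{-lN}\int_{\R^n\times I}\big(\mathsf A_{\Gamma_j(2^l)}w\big)\,|u_j|^2 .
\end{equation}
The only property of $u_j$ used in \eqref{locc} and \eqref{transp} is that its frequencies lie in $\xi_j+K_j$.

\begin{lema}\label{BesL}
Let $w_j$, $j\in J$, and $W$ be nonnegative functions on $\R^n$. Assume that $w_j\les\lambda^C$, and that $w_j(x)\le W(x')$ whenever $x-x'\in\lambda^\epsilon T_j$. Then for $t\in I$,
\[
\sum_{j\in J}\int w_j|u_j(t)|^2\les\int W|u(t)|^2+\lambda^{-N}.
\]
\end{lema}

\begin{proof}
For $a>0$ let $E=\{W>a\}$, and split $u_j(t)=\Pi_j(1_Eu(t))+\Pi_j(1_{E^c}u(t))$. If $w_j(x)>a$, then $x+\lambda^\epsilon T_j\subset E$. So on $\{w_j>a\}$ the second term involves only the part of the kernel outside $\lambda^\epsilon T_j$, and its $L^2$ norm there is $O(\lambda^{-N})$ for every $N$. For the first term we use Plancherel's theorem and $\sum|m_j|^2\les1$. Since $\#J\les\lambda^C$,
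\[
\sum_{j\in J}\int_{\{w_j>a\}}|u_j(t)|^2\les\int_{\{W>a\}}|u(t)|^2+\lambda^{-N}.
\]
Integrate over $0<a\les\lambda^C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyP}]
We may assume that $\epsilon$ is small. For $j\in J$ we have $B(0,c\lambda^{-1})\subset T_j\subset B(0,\lambda^{n-1})$ and $|v_j|\les1$. So the families
\[
\calK_1=\{2\lambda^\epsilon T_j:j\in J\},\qquad\calK_0=\{\Gamma_j(2\lambda^\epsilon):j\in J\}
\]
satisfy \eqref{poly} in $\R^n$ and $\R^{n+1}$ respectively, with $A$ depending only on $n$. All the averages below of a function of norm one are $O(\lambda^C)$, by H\"older's inequality.

We start with \eqref{Sp1}. The exponent dual to $p_1/2$ is $n$. Fix $t\in I$ and $w\ge0$ with $\|w\|_{L^n(\R^n)}=1$. By \eqref{locc} with $s=t$,
\[
\int w\,S(t)^2\les\lambda^{n\epsilon}\sum_j\int\big(\mathsf A_{\lambda^\epsilon T_j}w\big)|u_j(t)|^2+\lambda^{-N}.
\]
Lemma \ref{BesL} applies with $W=2^n\calM_{\calK_1}w$. By H\"older's inequality and Lemma \ref{NikL},
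\[
\int w\,S(t)^2\les\lambda^{C\epsilon}\|u(t)\|_{p_1}^2+\lambda^{-N}.
\]
Duality and \eqref{unorm} give \eqref{Sp1}.

We turn to \eqref{Sp0}. The exponent dual to $p_0/2$ is $n+2$. Let $w\ge0$ be supported in $\R^n\times I$, with $\|w\|_{n+2}=1$. By \eqref{transp},
\[
\int wS^2\les\lambda^{n\epsilon}\sum_j\int_{\R^n\times I}\big(\mathsf A_{\Gamma_j(\lambda^\epsilon)}w\big)|u_j|^2+\lambda^{-N}.
\]
At each time, Lemma \ref{BesL} applies with $W=2^n\calM_{\calK_0}w$. By Proposition \ref{WaveP} the complement of $\calX_\epsilon$ contributes $O(\lambda^{-N})$. Thus
\[
\int wS^2\les\lambda^{n\epsilon}\|\calM_{\calK_0}w\|_{L^{n+2}(\calX_\epsilon)}\|u\|_{p_0}^2+\lambda^{-N}.
\]
By Lemma \ref{PlankL}, the hypotheses of Proposition \ref{GainP} hold with $d=n+1$, $\mu=\lambda^{-1+\epsilon}$ and $L\approx\lambda^{\frac13-\epsilon}$. We conclude that
\[
\|S\|_{p_0}^2\les\lambda^{C\epsilon}\lambda^{-\frac1{96(n+2)}}\|u\|_{p_0}^2+\lambda^{-N}.
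\]
Since $\frac1{n+2}=2(\frac12-\frac1{p_0})$, this and \eqref{unorm} give \eqref{Sp0}.
\end{proof}

\section{Knapp examples and the multilinear estimate}

In this section $\varphi=Q$, so that $r=0$ and $\lambda\approx R$. We use the inequality of Carbery and Wright \cite[Theorem 8]{CW}: if $\nu$ is a log-concave probability measure and $F$ is a nonzero polynomial of degree at most $D$, then
\begin{equation}\label{CW}
\nu\{|F|\le\mu\}\le C_D\big(\mu/\|F\|_{L^2(\nu)}\big)^{\frac1D}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{secT}]
We work in the rescaled variables, with $f$ as in \eqref{deff} and $\calX=\calX_\epsilon$, $\epsilon=\frac1{30}$. The first assertion is part of Proposition \ref{WaveP}.

Let $g$ be supported in a flat set. By Section \ref{normS} it is supported in some $\xi_j+K_j$, with $K_j$ as in \eqref{norm1}. Let $\nu$ be the uniform probability measure on $z+\Gamma_j(2^l)$, where $z\in\R^n\times I$. By John's theorem and the equivalence of norms on polynomials of bounded degree, $\|P\|_{L^2(\nu)}$ is comparable to the supremum of $|P|$ on this body. Lemma \ref{PlankL} and \eqref{CW} give
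\[
\mathsf A_{\Gamma_j(2^l)}1_\calX(z)\les\lambda^{-\frac14(\frac13-\epsilon)}\le\lambda^{-\frac1{20}}.
\]
The claim follows from \eqref{transp} with $w=1_\calX$.

Now let $g$ be a Gaussian, normalized to have mass one. The Wigner distribution of $\calU g(0)$ is a Gaussian probability density. So there is a Gaussian vector $(x,\xi)$ such that $x_t=x-t\nabla Q(\xi)$ has density $|\calU g(\cdot,t)|^2$ for each $t$. Let $\sigma_t(a)$ be the standard deviation of $a\cdot x_t$. The operators $\hat x_t=x-t\nabla Q(-i\lambda^{-1}\nabla)$ satisfy
\[
[a\cdot\hat x_s,\,b\cdot\hat x_0]=2is\lambda^{-1}B(a,b).
\]
The uncertainty principle therefore gives
\begin{equation}\label{UP}
\sigma_s(a)\sigma_0(b)\ge\lambda^{-1}|s|\,|B(a,b)| .
\end{equation}

Let $M^2=\sup_{t\in I}\mathbb E\,P(x_t,t)^2$ and $a(t)=\nabla_xP(\mathbb Ex_t,t)$. Expand $P$ about $\mathbb Ex_t$. The odd moments of a centered Gaussian vanish, so
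\[
\sigma_t(a(t))^2+\operatorname{Var}q_t\big(\pi(x_t-\mathbb Ex_t)\big)\le M^2,\qquad t\in I .
\]
Apply \eqref{UP} with $a=a(s)$ and $b=(0,\beta,0)$, and maximize over $s\in I$. This gives $\sigma_0(b)\ges|\beta|(\lambda M)^{-1}$. In other words, the covariance matrix $\Sigma$ of $\pi x_0$ is at least $c(\lambda M)^{-2}$ times the identity. Identifying $q_0$ with its matrix, we get
\[
M^2\ge2\|\Sigma^{\frac12}q_0\Sigma^{\frac12}\|_{HS}^2\ges(\lambda M)^{-4}.
\]
So $M\ges\lambda^{-\frac23}$ again.

Take $t$ uniformly distributed in $I$ and independent of $(x,\xi)$. The joint law $\nu$ is log-concave, and $F=P(x_t,t)$ is a polynomial of degree at most $6$ in $(x,\xi,t)$. Since $\mathbb E\,P(x_t,t)^2$ is a nonnegative polynomial of bounded degree in $t$, we have $\|F\|_{L^2(\nu)}\ges M$. By \eqref{CW},
\[
\int_\calX|\calU g|^2\les\lambda^{-\frac16(\frac13-\epsilon)}=\lambda^{-\frac1{20}}.\qedhere
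\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{multC}]
Let $\xi^1=0$, and let $\xi^2,\dots,\xi^k$ be distinct coordinate vectors in the $\zeta$ variables. The normals at these points are linearly independent. Their common orthogonal complement corresponds, in the graph coordinates, to the $B$-orthogonal complement of $\xi^2,\dots,\xi^k$. The form $Q$ is nondegenerate there. By continuity, the required conditions hold over balls $U_i$ centered at $\xi^i$ with a small common radius.

Let $f_1$ be the function constructed above for $U=U_1$, and let $f_i=f_1(\cdot-\xi^i)$. Translation in frequency preserves flat systems and acts on the modulus of a wave by a shear of $\Omega_R$. So each $\calS_{\Theta_i}f_i$ obeys the bound proved in Section \ref{rest}. By H\"older's inequality, so does their geometric mean.

It remains to bound the product of the waves from below. In the rescaled variables $u=\tilde u(X,Y,t)G(Z,t)$, where $\tilde u$ is a constant multiple of the wave constructed for $n=8$. The $i$-th wave has modulus
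\[
|\tilde u(X,Y,t)|\,\big|G\big(Z+t\rho^{-1}\nabla Q'(\xi^i),t\big)\big| .
\]
By \eqref{defG}, all the second factors are $\ges1$ when $|Z|\le c$ and $|t|\le c\rho$, for a small constant $c$. Applying \eqref{unorm} to $\tilde u$, we find that the geometric mean of the waves has $L^p$ norm $\ges\lambda^{\frac12-\frac1p-8\epsilon}$. We conclude as in the proof of Theorem \ref{mainT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} I. Bejenaru, \emph{The optimal trilinear restriction estimate for a class of hypersurfaces with curvature}, Adv. Math. \textbf{307} (2017).

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017).

\bibitem{Ca} A. Carbery, \emph{A remark on reverse Littlewood--Paley, restriction and Kakeya}, preprint, 2015.

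\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001).

\bibitem{Co} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier \textbf{32} (1982).

\bibitem{DW} C. Demeter and S. Wu, \emph{Restriction and decoupling estimates for the hyperbolic paraboloid in $\R^3$}, arXiv:2505.09037.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973).

\bibitem{Hy} \emph{Fourier restriction for the hyperbolic paraboloid in three dimensions}, arXiv:2612.41542.

\bibitem{GMO} L. Guth, D. Maldague and C. Oh, \emph{$l^2$ decoupling theorem for surfaces in $\R^3$}, preprint, 2024.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. \textbf{192} (2020).

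\bibitem{La} M. Lacey, \emph{Issues related to Rubio de Francia's Littlewood--Paley inequality}, New York J. Math. Monographs \textbf{2}, 2007.

\bibitem{Le} S. Lee, \emph{Bilinear restriction estimates for surfaces with curvatures of different signs}, Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem{Na} A. Nadjimzadah, \emph{Lifting curved Kakeya sets to linear Kakeya sets}, arXiv:2609.06299.

\bibitem{OAI} OpenAI, \emph{Local smoothing for the Euclidean wave equation}, preprint, October 25, 2026, github.com/openai/math.

\bibitem{Sv} V. \v Sver\'ak, \emph{Rank-one convexity does not imply quasiconvexity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992).

\bibitem{Ta} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999).

\bibitem{Te} F. Temur, \emph{The endpoint $k$-linear restriction estimate for curved surfaces in $\R^n$}, arXiv:2612.45401.

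\bibitem{Va} A. Vargas, \emph{Restriction theorems for a surface with negative curvature}, Math. Z. \textbf{249} (2005).

\bibitem{Wa} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective}, arXiv:2611.30274.

\end{thebibliography}

\end{document}
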